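\documentclass[runningheads]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\thk}{\mathrm{th}}
\newcommand{\lines}{\mathrm{lines}}
\newcommand{\gap}{\mathrm{gap}}
\providecommand{\keywords}[1]{\par\addvspace\baselineskip%
  \noindent\keywordname\enspace\ignorespaces#1}

\begin{document}

\mainmatter
\title{The $\Theta$-Guarded Region in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The $\Theta$-Guarded Region in Higher Dimensions}
\institute{}
\maketitle

\begin{abstract}
Let $G$ be a set of $n$ points (\emph{guards}) in general position in $\R^d$, and fix an angle $0<\Theta<\pi$. The \emph{$\Theta$-region} is what remains of $\R^d$ after removing the apex of every circular cone of apex angle $\Theta$ that contains no guard. For $\Theta=\pi$ this gives the convex hull, of complexity $O(n^{\lfloor d/2\rfloor})$.

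We show that for every smaller angle the exponent is quadratic in the dimension. In every odd dimension $d\ge5$ we determine it exactly: the worst-case complexity of the $\Theta$-region is $n^{(d^2+1)/2+o(1)}$. In even dimensions $d\ge4$ the exponent lies between $d(d-1)/2+1$ and $d(d+1)/2$, and in $\R^3$ it lies between $4$ and $5$.
\keywords{$\Theta$-guarded region, convex hull generalization, Upper Bound Theorem, empty cones, semi-algebraic sets.}
\end{abstract}

\section{Introduction}\label{s:intro}

In the classical art gallery problem a point is safe as soon as one guard sees it. A stricter model asks that the point be watched from all sides. It leads to a natural generalization of the convex hull, and the first question about such a hull is how complicated it can be. For the convex hull, the Upper Bound Theorem~\cite{mcmullen} answers this in every dimension. We look for its counterpart.

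We work with a set $G$ of $n$ \emph{guards} in $\R^d$, $d\ge3$, and an angle $0<\Theta<\pi$. The \emph{$\Theta$-cone} with apex $p$ and unit axis $u$ consists of the points $z\ne p$ for which $z-p$ and $u$ form an angle smaller than $\Theta/2$. It is \emph{empty} if it contains no guard, and it \emph{touches} the guards on its boundary. A point is \emph{guarded} if it is not the apex of an empty $\Theta$-cone. The guarded points form an open set, the \emph{$\Theta$-region}.

The \emph{pattern} of a boundary point $p\notin G$ records, for each empty cone with apex $p$, the set of guards it touches. The \emph{complexity} of the $\Theta$-region is the number of different patterns, i.e.\ of combinatorially different faces. For $\Theta=\pi$ this counts the faces of the convex hull other than its vertices. A vertex of the $\Theta$-region is an isolated solution of the contact equations of its pattern, so the complexity also bounds the number of vertices, up to a constant factor. We assume \emph{general position}: the coordinates of the guards are algebraically independent over $\Q(\cos\frac\Theta2)$.

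\subsection{Previous Work}

Avis et al.~\cite{avis} studied the guards of a planar set that are themselves unguarded. The whole planar region was investigated by Matijevi\'c and Osbild~\cite{mo}, whose paper is our starting point, and independently by Abellanas et al.~\cite{acm}. In~\cite{mo} its complexity is shown to be $O(n)$ for $\Theta\ge\frac\pi2$ and $O(n^{1+\varepsilon})$ for every fixed $\Theta$. In the plane, therefore, the $\Theta$-region has the same exponent as the convex hull.

In $\R^d$, hulls defined by empty cones serve as set estimators in statistics~\cite{ccf}, and the corresponding notion of depth is studied in~\cite{ehm}. The boundary of the $\Theta$-region lies on $O(n^d)$ algebraic surfaces, which gives the bound $O(n^{d^2})$. We know of no better published upper bound, and of no lower bound with an exponent superlinear in $d$.

The planar proof uses a bound on unions of fat objects. In space, such bounds have been published for special classes, e.g.\ round objects in three and four dimensions~\cite{aeks}. A second difficulty is that the directions from the apex to the guards span a polytope that moves with $d$ parameters. Already with one parameter, counting its faces is akin to the kinetic Delaunay problem, for which Rubin~\cite{rubin} proved a near-quadratic bound under unit-speed motions.

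\subsection*{Our contribution}

Throughout, $q=\lfloor d/2\rfloor$.

\begin{theorem}\label{t:main}
Fix $d\ge3$ and $0<\Theta<\pi$. The $\Theta$-region of $n$ guards in general position in $\R^d$ has complexity
\[ O\bigl(n^{(d-1)q+d+\varepsilon}\bigr) \]
for any $\varepsilon>0$. There are inputs of complexity $\Omega(n^{(d-1)\lceil d/2\rceil+1})$ if $d\ge4$, and of complexity $\Omega(n^4)$ if $d=3$. In particular, for odd $d\ge5$ the worst-case complexity is $n^{(d^2+1)/2+o(1)}$.
\end{theorem}

For example, in $\R^5$ the exponent is $2$ for $\Theta=\pi$ and $13$ for every smaller angle.

In Section~\ref{s:boundary} we describe the boundary by a moving polytope. In Section~\ref{s:grids} we show that too many faces would force a large grid, and we exclude such grids. Section~\ref{s:upper} derives the upper bound. Roughly, space splits into $n^d$ cells, only $n^q$ surfaces matter in each cell, and they form $(n^q)^{d-1}$ patterns there. Section~\ref{s:lower}, which needs only Section~\ref{s:boundary}, gives the lower bound.

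Several ideas are borrowed. Passing to a subfamily that maximizes a normalized degree is standard in extremal graph theory, cf.~\cite{es}. Ramsey arguments on grids, for sets with boundedly many components, are used by Goaoc, Holmsen and Pat\'akov\'a~\cite{ghp}. The chains of guards in our lower bound resemble the unions of congruent balls with many voids of Edelsbrunner and Pach~\cite{ep}.

\subsection{Remark on Tools}

A semi-algebraic set is \emph{simple} if its description size (the number and degrees of its polynomials) is bounded by a constant. We use the following facts.

\begin{description}
\item[(T1)] \cite{bpr} First-order definitions preserve simplicity. A simple set has $O(1)$ components, all simple. If its dimension is at most $j$, it splits into $O(1)$ simple pieces that project injectively to $\R^j$, and the relative boundary of any semi-algebraic subset has dimension less than $j$. Any $m$ polynomials of bounded degree have a sign-invariant cylindrical decomposition into $m^{O(1)}$ simple connected cells.
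\item[(T2)] \cite{matousek} For $K\le m/2$, any $m$ points in $\R^e$ can be split into classes of size between $m/K$ and $4m/K$, each inside a relatively open polytope with $O(1)$ vertices, such that every hyperplane crosses $O(K^{1-1/(e+1)})$ of the polytopes. Repeated points are allowed: add a coordinate that numbers the points, and project.
\item[(T3)] \cite{lectures} For $K\le m$, a multiset of $m$ points in $\R^e$ has a $\frac1K$-approximation for halfspaces of size between $K$ and $O(K^3)$.
\item[(T4)] \cite{cs} Given $m$ open halfspaces in $\R^d$ and a constant $s$, only $O(m^q)$ subsets of size $s$ occur as the set of all halfspaces containing some point.
\item[(T5)] \cite{erdos} If $L$ is large in terms of $s$, $\gamma>0$ and $L'$, every subset of $[L]^s$ of density at least $\gamma$ contains a product of $s$ sets of size $L'$.
\item[(T6)] \cite{gk,bb} For a finite $W\subset\R^j$ and $r\ge1$ there is a nonzero polynomial of degree $O(r)$ such that each component of the complement of its zero set contains at most $|W|/r^j$ points of $W$. A simple set of dimension $i$ meets $O(r^i)$ of these components.
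\end{description}

\section{The Boundary of the $\Theta$-Region}\label{s:boundary}

Put $\theta=\Theta/2$ and $c=\cos\theta$. For a guard $g$ let
\[ h_g(p,x)=|g-p|-\ip{x}{g-p},\qquad P(p)=\{x\in\R^d: h_g(p,x)\ge0\text{ for all }g\in G\}. \]
The cone with apex $p$ and axis $u$ is empty iff $u/c\in P(p)$. It touches $g$ iff $g$ is \emph{tight} at $(p,u/c)$, i.e.\ iff $h_g$ vanishes there.

Let $\tau$ be a set of $d$ guards. If the vectors $g-p$, $g\in\tau$, are linearly independent, let $x_\tau(p)$ be the point at which all guards of $\tau$ are tight. For $g\notin\tau$ define
\[ \Sigma_\tau=\{p:|x_\tau(p)|=1/c\},\qquad \Sigma_{\tau,g}=\{p\in\Sigma_\tau: h_g(p,x_\tau(p))=0\}. \]
We call $\tau$ \emph{valid} at $p$ if $p\in\Sigma_\tau$ and $x_\tau(p)\in P(p)$.

\begin{lemma}\label{l:generic}
At most $2d$ guards are tight at any $(p,x)$. Moreover $\dim\Sigma_\tau\le d-1$, $\dim\Sigma_{\tau,g}\le d-2$, and every point lies on $O(1)$ of these sets.
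\end{lemma}
\begin{proof}
We count transcendence degrees over $\Q(c)$. A tight guard satisfies the nontrivial equation $|g-p|^2=\ip{x}{g-p}^2$, so it adds at most $d-1$ to the degree of $(p,x)$. If $m$ guards are tight, then $md\le2d+m(d-1)$, and $m\le2d$. If also $|x|=1/c$, the same count shows that $p$ has degree at most $2d-1-m$ over the coordinates of these guards. The cases $m=d$ and $m=d+1$ give the dimensions.

Let $p$ lie on $\Sigma_{\tau_1},\dots,\Sigma_{\tau_m}$, where $\tau_i$ has $k_i\ge1$ guards not in the earlier sets. Given $p$ and the earlier guards, $x_{\tau_i}(p)$ lies in the intersection of a $k_i$-flat with a sphere. So the new guards add at most $k_i-1+k_i(d-1)=k_id-1$ to the degree. Since $p$ contributes at most $d$, we get $m\le d$. Hence all $\tau$ with $p\in\Sigma_\tau$ lie in one set of at most $d^2$ guards. For each of them, $p\in\Sigma_{\tau,g}$ holds for at most $d$ guards $g$.\qed
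\end{proof}

\begin{lemma}\label{l:vertex}
Let $p\notin G$ be a boundary point. The guards touched by an empty cone at $p$ form a non-empty union of sets that are valid at $p$. Hence a pattern involves $O(1)$ guards, and the valid sets determine it up to $O(1)$ choices.
\end{lemma}
\begin{proof}
We have $h_g(p,0)>0$ for all $g$. If $P(p)$ had a point of norm greater than $1/c$, scaling would give a point of norm $1/c$ at which all $h_g$ are positive, and a neighborhood of $p$ would be unguarded. So $P(p)$ lies in the ball of radius $1/c$, and its points on the sphere are vertices. Every constraint that is tight at a vertex belongs to a set of $d$ independent tight constraints.\qed
\end{proof}

\section{Grids}\label{s:grids}

We treat two settings at once. In both, an \emph{object} $a$ is given by a bounded number of reals, and it defines a set $O_a$ from a fixed semi-algebraic family.

\begin{description}
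\item[Moving halfspaces.] The space is $\R^k\times\R^d$. A fixed semi-algebraic map assigns a vector $a(t)\in\R^{d+1}$ to $a$ and $t\in\R^k$, and $O_a=\{(t,x):\ip{a(t)}{(x,1)}<0\}$. A set is \emph{admissible} if its fiber over each $t$ has the form $\{x:\ip{b}{(x,1)}<0\}$ with $b\in\R^{d+1}$.
\item[Cones.] The space is $\R^d$, and a finite list of non-empty open convex cones with apex $0$ is fixed. A set $B$ is \emph{admissible} if $B+\Gamma\subseteq B$ for some $\Gamma$ in the list. All $O_a$ are admissible.
\end{description}

Fix constants $D$ and $\delta>0$, and a finite set of objects. A point is \emph{shallow} if it lies in $O_a$ for at most $D$ of them. Let $Y$ be a non-empty set of $s$-tuples of these objects. A \emph{view} of $Y$ assigns to each $y\in Y$ a shallow point $z(y)\in O_{y_1}\cap\dots\cap O_{y_s}$.

A \emph{$j$-line} of $Y$ is a maximal subset whose tuples agree outside position $j$. Let $\lines(Y)$ be the number of lines for all $j$ together, and $\deg Y$ the size of a smallest line. Repeatedly deleting a smallest line shows
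\begin{equation}\label{e:peel}
|Y|\le\lines(Y)\cdot\max_{\emptyset\ne Y'\subseteq Y}\deg Y'.
\end{equation}
The \emph{thickness} $\thk(Y)$ is the maximum of $\deg Y'/|Y'|^\delta$ over the same subsets. We call $Y$ \emph{critical} if it attains this maximum itself. By~(\ref{e:peel}),
\begin{equation}\label{e:thin}
|Y|\le\thk(Y)\,|Y|^\delta\,\lines(Y).
\end{equation}

\begin{definition}
An \emph{$(m,L)$-grid} consists of simple sets $A_{l,i}$ and admissible sets $B_{l,i}$, for $l\in[m]$ and $i\in[L]$, such that $A_{l,i}\subseteq B_{l,i}$ and $A_{l,i}\cap B_{l,i'}=\emptyset$ for $i\ne i'$. A set \emph{carries} the grid if it meets $A_I=\bigcap_lA_{l,I_l}$ for every $I\in[L]^m$.
\end{definition}

We call $l$ a \emph{direction} of the grid. The description size of the $A_{l,i}$ will depend only on the setting, and not on $L$.

\subsection{Finding a Grid}

We first cover the objects by a bounded number of admissible sets that overlap little at shallow points. The cover does not depend on a view.

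\begin{lemma}\label{l:cover}
There is $\gamma>0$ such that the following holds for large $K$. If $\deg Y>DK^2$, then $Y$ splits into at most $K$ classes of size at most $4|Y|/K$, each with $O(1)$ admissible sets, such that
\begin{enumerate}
\item $O_{y_1}$ is covered by the sets of the class of $y$;
\item every shallow point lies in $O(K^{1-\gamma})$ of all these sets;
\item each set is a Boolean combination of $O_K(1)$ simple sets, whose description size does not depend on $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
An object is the first entry of at most $|Y|/\deg Y<|Y|/(DK^2)$ tuples. Apply (T2) to the vectors of monomials of bounded degree in the parameters of $y_1$. This gives classes $Y_\nu$ and simple sets $T_\nu$ of objects, with $y_1\in T_\nu$ for $y\in Y_\nu$. Every condition on $a$ from a fixed semi-algebraic family has constant truth value on all but $O(K^{1-\gamma_0})$ of the $T_\nu$, for some $\gamma_0>0$.

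{\bf (Cones.)} For each $\nu$ and $\Gamma$ take the union of all $O_a$ with $a\in T_\nu$ and $O_a+\Gamma\subseteq O_a$. A shallow point $z$ lies in $O_{y_1}$ for fewer than $|Y|/K$ tuples, so never for a whole class. If $z$ lies in a set of class $\nu$, the condition $z\in O_a$ is therefore not constant on $T_\nu$.

{\bf (Moving halfspaces.)} Choose distinct first entries $a_\nu$, one from each class. Fix $t$, and let $R$ be a $K^{-\gamma}$-approximation of the vectors $a_\nu(t)$ as in (T3). Let $\mathcal A_1$ be the central arrangement in $\R^{d+1}$ formed by the coordinate hyperplanes and the hyperplanes orthogonal to members of $R$. Let $\mathcal A_2$ be formed by the coordinate hyperplanes and the hyperplanes orthogonal to rays of $\mathcal A_1$. Both have $K^{O(\gamma)}$ rays.

By Carath\'eodory's theorem, $a_\nu(t)$ lies in a simplicial cone $C_\nu$ spanned by rays in the closure of its face of $\mathcal A_2$. Call $\nu$ \emph{regular} at $t$ if $a(t)\in C_\nu$ for all $a\in T_\nu$. In this case the $d+1$ sets of class $\nu$ get the fibers $\{x:\ip{b}{(x,1)}<0\}$, where $b$ runs through the generators of $C_\nu$, padded with zero vectors. Otherwise they get the fiber $\R^d$. This gives property~1.

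All possible cones $C_\nu$ are described by $K^{O(\gamma)}$ linear forms in total. If $\nu$ is not regular, one of these forms, evaluated at $a(t)$, has non-constant sign on $T_\nu$. So for small $\gamma$ only $O(K^{1-\gamma})$ classes are not regular. Now let $(t,x)$ be shallow. Write $(x,1)$ as a positive combination of at most $d+1$ rays $v$ in the closure of its face of $\mathcal A_1$. Each such $v$ has negative inner product with at most $D$ members of $R$, and hence with $O(K^{1-\gamma})$ of the $a_\nu(t)$. If $\ip{b}{(x,1)}<0$ for a generator $b$ of $C_\nu$, then $\ip bv<0$ for one of these $v$. As $b$ lies in the closure of the face of $a_\nu(t)$, also $\ip{a_\nu(t)}{v}<0$. This gives property~2.

Each ray is determined by $O(1)$ of the vectors $a_\nu(t)$. Whether a choice of $R$ and of the $C_\nu$ is correct, and which classes are regular, is thus decided by $O_K(1)$ simple conditions on $t$. Taking the first correct choice in a fixed order gives property~3.\qed
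\end{proof}

Given a view $z$, we say that sets $B_1,\dots,B_L$ \emph{separate} a line if it contains tuples $y^1,\dots,y^L$ with $z(y^i)\in B_{i'}$ exactly for $i=i'$.

\begin{lemma}\label{l:private}
Let $K$ be large in terms of $L$, let $Y$ be critical with $\deg Y>DK^2$, and let $\mathcal B$ be the family of Lemma~\ref{l:cover}. For every view there is a position $j$ such that $\Omega(|Y|/\log K)$ tuples lie on $j$-lines that are separated by some $L$ members of~$\mathcal B$.
\end{lemma}
\begin{proof}
Put $g=\deg Y$, $\alpha=K^{-\gamma/2}$ and $\beta=\alpha^{\delta/2}$. We write $y\in B$ for $z(y)\in B$. Discard the members of $\mathcal B$ that contain more than $\alpha|Y|$ tuples. There are $O(K^{1-\gamma/2})$ of them, so the remaining sets still cover half of $Y$. Hence there are $w\ge1$ and a set $Z$ of $\Omega(|Y|/\log K)$ tuples, each lying in between $w$ and $2w$ remaining sets.

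Call an incidence $y\in Z\cap B$ \emph{$j$-light} if the $j$-line of $y$ contains at most $\beta g$ tuples of $Z\cap B$. Let $Z_B$ consist of those $y\in Z\cap B$ that are light for no $j$. Then $\lines(Z_B)\le s|Z\cap B|/(\beta g)$. Since $Y$ is critical, all subsets of $Z_B$ have degree at most $g\alpha^\delta$. So (\ref{e:peel}) gives
\[ |Z_B|\le s\beta\,|Z\cap B|\le\tfrac12|Z\cap B|. \]
Thus at least half of the incidences are light. For some $j$, at least $|Z|/(4s)$ tuples $y$ therefore have a $j$-light incidence with a set $B(y)$. Call these tuples \emph{good}.

There are at most $|Y|/g$ $j$-lines. Those with fewer than $2L\beta g$ good tuples contain at most $2L\beta|Y|$ good tuples, which for large $K$ is less than half of them. On any other $j$-line, draw an arc between good tuples from $y$ to $y'\ne y$ if $y'\in B(y)$. Out-degrees are at most $\beta g-1$, so there is an independent set $y^1,\dots,y^L$. The sets $B(y^i)$ separate the line.\qed
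\end{proof}

Forgetting position $j$ turns the $L$ tuples of a separated line into $L$ views of one shorter tuple. For this reason the next theorem is stated for many views.

\begin{theorem}\label{t:grid}
For all $m\le s$ and $L$ there is $M$, and for every $h$ there is $T$, with the following property. If $\thk(Y)\ge T$ and $z_1,\dots,z_h$ are views of $Y$, then one $(m,L)$-grid is carried by at least $h/M$ of the sets $z_\omega(Y)$.
\end{theorem}
\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. Let $M'$ be the constant for $m-1$, $s-1$ and $L$, and put $L_1=2M'L$. Below, $c_1,c_2,c_3$ are positive constants independent of $h$. We may replace $Y$ by a critical subset, and then $\deg Y\ge T$. Apply Lemma~\ref{l:private} with $L_1$, and decompose the space into $O_K(1)$ simple cells compatible with $\mathcal B$.

By pigeonholing, each view $z_\omega$ has a position $j$, sets $B_1,\dots,B_{L_1}\in\mathcal B$, cells $A_1,\dots,A_{L_1}$, and a union $Y_\omega$ of $j$-lines with $|Y_\omega|\ge c_1|Y|$, such that
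\begin{itemize}
\item $A_i$ lies in $B_i$ and misses the other $B_{i'}$;
\item each $j$-line of $Y_\omega$ contains tuples $y^1,\dots,y^{L_1}$ with $z_\omega(y^i)\in A_i$.
\end{itemize}
At least $c_2h$ views share the position, the sets and the cells. At least $c_1|Y|/2$ tuples lie in $Y_\omega$ for at least a fraction $c_1/2$ of these views. So there is a set $H$ of at least $c_3h$ views whose $Y_\omega$ have $2^{-h-1}c_1|Y|$ tuples in common. As $\lines(Y)\le s|Y|/\deg Y$, inequality~(\ref{e:peel}) gives a set of common tuples of degree at least $2^{-h-1}c_1\deg Y/s$.

Delete position $j$ from these tuples and call the result $Y'$. This neither decreases the degree nor increases the size, so $\thk(Y')$ is large if $T$ is. Each pair $(\omega,i)\in H\times[L_1]$ defines a view of $Y'$ with values in $A_i$, namely $z_\omega(y^i)$. By induction, an $(m-1,L)$-grid is carried by at least a fraction $1/M'$ of these views. Then at least $|H|/(2M')$ indices $\omega$ occur among them with $L$ or more values of $i$, and a constant fraction of those share the same $L$ values. The corresponding $A_i$ and $B_i$ form the last direction of the grid.\qed
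\end{proof}

\subsection{Excluding a Grid}

A \emph{subgrid} keeps some of the indices in some of the directions. An \emph{$l$-row} is a maximal set of indices $I$ that agree outside direction $l$.

\begin{lemma}\label{l:slice}
Let $X$ carry an $(m,L)$-grid, where $L$ is large in terms of $\gamma>0$, $L'$ and the description size of $X$. Then there are an $(m,L'')$-subgrid with $L''\ge L'$ and points $z_I\in A_I\cap X$ with the following property. If $E$ is any set such that a fraction $\gamma$ of the $l$-rows have points both inside and outside $E$, then $X\cap\partial E$ carries an $(m-1,L')$-subgrid that omits direction $l$.
\end{lemma}
\begin{proof}
Choose any points $z_I\in A_I\cap X$. Number the boundedly many components of each set $X\cap\bigcap_{l'\ne l}A_{l',I_{l'}}$, and color $I$ by the numbers of the $m$ components that contain $z_I$. By (T5) there is a monochromatic subgrid with $L''$ as large as we wish. In it, the points of each row lie in one component. If they lie on both sides of $E$, this component meets $\partial E$. Now apply (T5) to the set of such rows.\qed
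\end{proof}

\begin{lemma}\label{l:cones}
In the cone setting, $\R^d$ carries no $(d,L)$-grid for large $L$.
\end{lemma}
\begin{proof}
Passing to a subgrid, we may assume that one cone $\Gamma_l$ serves all sets $B_{l,i}$ of direction $l$. We show by induction on $m$ that an $m$-flat $X$ whose direction space meets $\Gamma_1,\dots,\Gamma_m$ carries no large $(m,L)$-grid with these cones. The bound on $L$ may depend on the direction space. If $m=1$, the difference of any two points of $X$ lies in $\pm\Gamma_1$. This is impossible for points of $A_{1,1}$ and $A_{1,2}$.

Let $m\ge2$. For each $l$, the linear forms on the direction space whose kernel meets all $\Gamma_{l'}$, $l'\ne l$, contain a non-empty open set. Fix a basis of such forms for each $l$. Take the points of Lemma~\ref{l:slice}, which are distinct. Let $\rho>0$ be the radius of a smallest ball that contains half of them, and $o$ its center. For independent random $I$ and $I'$, with probability at least $\frac14$ we have $|z_I-o|\le\rho$ and $|z_I-z_{I'}|>\rho/2$.

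Walk from $I$ to $I'$, changing one index at a time. In the event above some step is longer than $\rho/(2m)$, and the first such step starts within distance $2\rho$ of $o$. If its direction is $l$, one of the forms chosen for $l$ changes along it by $\Omega(\rho)$. So it crosses one of $O(1)$ equally spaced level hyperplanes of these forms. The $l$-th step lies in a uniformly random $l$-row. Hence, for some $l$, one such hyperplane splits a constant fraction of the $l$-rows. By Lemma~\ref{l:slice} it carries a large subgrid that omits direction $l$, contrary to the induction hypothesis.\qed
\end{proof}

For moving halfspaces, each direction beyond the first $q$ uses up one dimension of the parameter space. We say that $\Delta\subseteq\R^k$ carries a grid if $\Delta\times\R^d$ does. A set of negative dimension is empty.

\begin{lemma}\label{l:walls}
Let $V\subseteq\R^k$ be simple with $\dim V\le j$, and let $i\ge0$ and $b_1$ be given. There is $L$ such that every $(q+i,L)$-grid has a bounded number of \emph{walls}, subsets of $V$ of dimension at most $j-i$, with the following property. Every $\Delta\subseteq V$ of description size at most $b_1$ that carries the grid meets a wall. The description size of the walls does not depend on $b_1$.
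\end{lemma}
\begin{proof}
For $i=0$ take $V$ itself. Let $i\ge1$. Split $V$ into pieces that project injectively to $\R^j$. By (T5), the part of $\Delta$ in some piece carries a large subgrid. There are boundedly many pieces and subgrids, so we may assume $V\subseteq\R^j$.

Take a cylindrical decomposition of $\R^j$ compatible with the projections of all $A_I$. It induces decompositions of $\R^0,\dots,\R^j$. A \emph{block} is the preimage in $\R^j$ of a union of consecutive cells of some $\R^e$ lying over one cell of $\R^{e-1}$. Blocks are simple, independently of $L$, and their number is bounded in terms of $L$.

Given $\Delta$, take the points $z_I=(t_I,x_I)$ of Lemma~\ref{l:slice}. Suppose that one cell of $\R^j$ contains more than half of the $t_I$, and let $t$ lie in this cell. Then half of the $A_I$ have a point over $t$. Such a point lies in $B_{l,i'}$ exactly for $i'=I_l$. So $O(L'')$ halfspaces of $\R^d$ give $\frac12(L'')^{q+i}$ different subsets of size $q+i$. For large $L''$ this contradicts (T4).

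Let $e$ be minimal such that no cell of $\R^e$ contains more than half of the projected $t_I$. Some cell of $\R^{e-1}$ contains more than half. Over it we find a block $E$ that contains between a quarter and a half of the $t_I$. Two random points are separated by $E$ with probability at least $\frac38$. Changing one index at a time, we see that for some $l$ at least a fraction $3/(8(q+i))$ of the $l$-rows is split by $E$. By Lemma~\ref{l:slice}, $\Delta\cap\partial E$ carries a large subgrid with $q+i-1$ directions. Since $\dim\partial E\le j-1$, we can take the walls given by induction for all sets $V\cap\partial E$ and all such subgrids.\qed
\end{proof}

\section{Upper Bound on the Worst-Case Complexity}\label{s:upper}

We need a partition whose cells remain simple when their number grows.

\begin{lemma}\label{l:partition}
For all $b$ and $\delta>0$ there are $b_1$ and $C$ with the following property. Let $V\subseteq\R^k$ have description size at most $b$ and dimension at most $j$, let $W\subset V$ be finite, and let $r\ge2$. Then $V$ splits into
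\begin{itemize}
\item a \emph{remainder} of dimension less than $j$ and description size $O_r(1)$, and
\item connected \emph{cells} of description size at most $b_1$, each containing at most $|W|/r^j$ points of $W$,
\end{itemize}
such that any subset of $V$ of description size at most $b$ and dimension at most $i$ meets at most $Cr^{i+\delta}$ cells.
\end{lemma}
\begin{proof}
By (T1) we may work in $\R^j$; for $j=0$ take the points of $V$ as cells. Apply (T6) with a large constant $r_0$, and recurse in each component, for $\ell=\lceil\log_{r_0}r\rceil$ levels. The zero sets form the remainder. A set as in the statement meets $O(r_0^i)^\ell=O(r^{i+\delta/2})$ final regions. Each region is an intersection of $O(\ell)$ simple sets, so its preimage in $V$ splits into $\ell^{O(1)}$ simple connected cells.\qed
\end{proof}

We apply this lemma repeatedly, starting with $V=\R^k$. Whenever the remainder contains half of the current points, it becomes the new $V$. In dimension $j$ we use a large constant $r=r_j$, chosen after $r_k,\dots,r_{j+1}$.

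\subsection{Localizing a Moving Polytope}

Consider $n$ constraints $\ip{a(t)}{(x,1)}\ge0$ from a fixed semi-algebraic family, with $t\in\R^k$ and $x\in\R^d$. Assume that at most $D$ of them are tight at any feasible point. A \emph{face over} $X\subseteq\R^k$ is a set of constraints that are all tight at some feasible $(t,x)$ with $t\in X$.

\begin{theorem}\label{t:local}
For every $\varepsilon>0$ and every finite $W\subset\R^k$ there is an intersection $X$ of $O(\log n)$ simple sets that contains $\Omega(n^{-k-\varepsilon}|W|)$ points of $W$, and over which there are only $O(n^{q+\varepsilon})$ faces.
\end{theorem}
\begin{proof}
Let $f_i(X)$ be the number of faces of size $q+i$ over $X$. There are $O(n^q)$ faces of size at most $q$. We shrink $X$, starting from $X=V=\R^k$. In each step we apply Lemma~\ref{l:partition} to $V$ and $W\cap X$, with $b$ large enough for the walls of Lemma~\ref{l:walls}. If the remainder contains half of the points, we intersect $X$ with it. This happens at most $k$ times. Otherwise we choose a cell as follows.

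Fix $i\ge1$ and a non-empty set $J$ of cells. Let $Y$ consist of the faces of size $q+i$, each in some order, that occur over $X\cap\Delta$ exactly for $\Delta\in J$. For each face and each $\Delta\in J$ choose a point that witnesses this. Decrease the constant terms of all constraints slightly. Then the chosen points form $|J|$ views of $Y$.

Suppose that $\thk(Y)$ exceeds a suitable constant depending on $r$. By Theorem~\ref{t:grid}, at least $|J|/M$ cells carry a common $(q+i,L)$-grid, where $L$ comes from Lemma~\ref{l:walls}. Each of these cells meets one of its walls. By Lemma~\ref{l:partition},
\[ |J|\le C_1r^{j-i+\delta}. \]
Here $C_1$ does not depend on $r$, because $b_1$, $L$ and $M$ do not.

Call a face \emph{persistent} if its set $J$ is larger than this. The persistent faces form $O_r(1)$ families of thickness $O_r(1)$. Subsets of faces are faces, so (\ref{e:thin}) gives, for every cell $\Delta$,
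\begin{equation}\label{e:step}
f_i(X\cap\Delta)\le g_i(\Delta)+O_r(n^{D\delta})\,f_{i-1}(X\cap\Delta),
\end{equation}
where $g_i(\Delta)$ counts the other faces and $\sum_\Delta g_i(\Delta)\le C_1r^{j-i+\delta}f_i(X)$. For large $r$, at most $r^j/4$ cells violate
\[ g_i(\Delta)\le r^{-i+2\delta}f_i(X) \]
for some $i$. They contain at most a quarter of $W\cap X$. One of the other $O(r^{j+\delta})$ cells contains at least $r^{-j-2\delta}|W\cap X|$ points. We intersect $X$ with this cell.

Let $R$ be the product of the values $r$ used in steps of this kind. We continue as long as $R$ stays at most $n$. For a large constant $C_2$ we claim the invariant
\[ f_i(X)\le(C_2n^{D\delta})^i\,n^q\,(n/R)^i\,R^{3\delta}. \]
It holds at the start, and it always holds for $i=0$. After a step, the first term of~(\ref{e:step}) is at most $r^{-\delta}\le\frac12$ times the new bound. The second is at most half of it by induction on $i$, because $R\le n$. At the end $R=\Omega(n)$. So there are $O(n^{q+O(\delta)})$ faces over $X$, and $X$ contains at least $2^{-k}n^{-k-2\delta}|W|$ points.\qed
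\end{proof}

\paragraph{Remark:}
For $i>k$ there are no walls, so every family of faces of size $q+i$ has bounded thickness. By~(\ref{e:thin}), the number of faces over all of $\R^k$ is therefore $O(n^{q+k+\varepsilon})$.

\subsection{Counting the Patterns}

\begin{theorem}\label{t:upper}
The complexity of the $\Theta$-region is $O(n^{(d-1)q+d+\varepsilon})$ for any $\varepsilon>0$.
\end{theorem}
\begin{proof}
Let $W$ contain one boundary point for each pattern. By Lemma~\ref{l:vertex}, $|W|=n^{O(1)}$. Apply Theorem~\ref{t:local} to the constraints $h_g\ge0$, with $k=d$, $D=2d$ and a small $\delta$ in place of $\varepsilon$. Let $X_0$ be the resulting set and $N=n^{q+\delta}$. It suffices to show $|W\cap X_0|=O(N^{d-1+O(\delta)})$.

A \emph{patch} of a set $X$ is a $\tau$ that is valid at some point of $X$. An \emph{exit} of $\tau$ in $X$ is a pair $(\tau,g)$ such that $\tau$ is valid at some point of $X\cap\Sigma_{\tau,g}$. Let $a(X)$ and $b(X)$ be the numbers of patches and exits. Both are $O(N)$ for $X_0$. A patch with many exits need not be valid on a simple set, so we subdivide further.

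{\bf (The tree.)} We build a tree of sets with root $X_0$. A node $X$ is a leaf if $a(X)\le C_0$ or $b(X)\le C_0$, where $C_0$ is a constant larger than all $r_j$. Otherwise apply Lemma~\ref{l:partition} to the current $V$, initially $\R^d$, and to $W\cap X$. If the remainder contains half of the points, its intersection with $X$ is the only child. If not, the children are those sets $X'=X\cap\Delta$ that satisfy
\[
a(X')\le r^{-1+2\delta}a(X),\qquad
b(X')\le\begin{cases}r^{-2+2\delta}\,b(X)&\text{if }j=d,\\ r^{-1+2\delta}\,b(X)&\text{if }j<d.\end{cases}
\]

For large $r$, at most $r^j/4$ cells fail this test. If $j=d$, this follows from the dimensions in Lemma~\ref{l:generic} and Markov's inequality. If $j<d$, a cell that meets some $\Sigma_\tau$ or $\Sigma_{\tau,g}$ either meets its relative boundary in $V$ or lies inside it. The first case occurs for $O(r^{j-1+\delta})$ cells per set, and the second for $O(1)$ sets per cell. Since $a(X),b(X)>r$, Markov's inequality applies again. So the children keep a quarter of the points.

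The bound on $a$ shows that the product of the values $r$ along any path is $O(N^2)$. For large $r_j$, the set $W'$ of points that reach a leaf therefore has size $\Omega(N^{-\delta}|W\cap X_0|)$. Put $\Psi=b\,a^{d-2}$. There are $O(r^{j+\delta})$ children, so in both cases their values of $\Psi$ sum to at most $r^{2d\delta}\Psi(X)$. The depth is $O(\log n)$, and hence
\begin{equation}\label{e:psi}
\sum_{\text{nodes }X}\Psi(X)=O(N^{d-1+O(\delta)}).
\end{equation}

{\bf (The pieces.)} For each $\tau$ consider the topmost nodes $X$ in which it is a patch with at most $C_0$ exits. Decompose $\Sigma_\tau\cap X$ into $\log^{O(1)}n$ simple connected sets, such that on each of them
\begin{itemize}
\item $h_g(p,x_\tau(p))$ has constant sign for every exit $(\tau,g)$, and
\item the axis $c\,x_\tau(p)$ stays in one member of a fixed finite cover of the sphere by sets of angular diameter less than $\theta/2$.
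\end{itemize}
Keep the sets on which $\tau$ is valid somewhere, and call them \emph{pieces} of $\tau$. Validity is a closed condition on a piece. It is also open, because a guard that is tight at a valid point belongs to $\tau$ or to an exit, and so stays tight. Thus $\tau$ is valid on the whole piece.

A leaf with $a\le C_0$ contains $O(1)$ points of $W$, by Lemma~\ref{l:vertex}. For each such $p$ and each $\tau$ valid at $p$ that has no piece there yet, we add $\{p\}$ as a piece of $\tau$. Now every $p\in W'$ lies in exactly one piece of each set valid at $p$, and in no other piece.

Let $m_s$ be the number of sets of $s$ pieces that have a common point in $W'$. By Lemma~\ref{l:vertex}, $|W'|=O(\sum_sm_s)$, where $s=O(1)$. For $s\le d-1$, the pieces of such a set were created along one path of the tree. If all were created at the root, there are $N^{d-1}\log^{O(1)}n$ choices. Otherwise let $X$ be the parent of the lowest node involved. A piece created at that node belongs to a patch with an exit in $X$, and the others belong to patches of $X$. This leaves $\Psi(X)\log^{O(1)}n$ choices. By~(\ref{e:psi}), $m_s=O(N^{d-1+O(\delta)})$ for $s\le d-1$.

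{\bf (The cones.)} For each piece $T$, the empty cones along $T$ contain translates of a common open cone $\Gamma$ of half-angle $\theta/2$, taken from a fixed finite list. The set $T+\Gamma$ is open and unguarded, so it misses $W$. The simple sets $T\cup(T+\Gamma)$ are therefore objects of the cone setting, with the same points of $W'$ as the pieces, and these points are shallow. For $s\ge d$, Theorem~\ref{t:grid} and Lemma~\ref{l:cones} show that the sets counted by $m_s$ have bounded thickness. Then (\ref{e:thin}) gives $m_s=O(n^{O(\delta)}m_{s-1})$, which completes the proof.\qed
\end{proof}

\section{Lower Bound on the Worst-Case Complexity}\label{s:lower}

We use $O(n)$ guards and keep the apex in a tiny window. The guards form $d-1$ \emph{gadgets}, each of which controls the axes in a small ball, and all other axes are blocked. One gadget produces a nearly flat sheet of the boundary with $n^{\lceil d/2\rceil+1}$ parallel strips. Each of the other $d-2$ gadgets produces ridges that cut through this sheet in a further direction, $n^{\lceil d/2\rceil}$ times if $d\ge4$. The numbers multiply.

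Notation is local to this section, except for $\theta$ and $c$. We put $\sigma=\sin\theta$. All limits are taken with $n$ fixed, and distances may depend on $n$ in any way.

\subsection{First step: To add convex functions with guards.}

Fix orthonormal vectors $e$ and $\xi$, and put $v_\pm=ce\pm\sigma\xi$ and $\nu_\pm=\sigma e\mp c\xi$. These are two opposite rays of the cone with axis $e$, and the inner normals along them. For a small scale $\lambda$, consider an axis and a guard of the form
\[ u\parallel e+\lambda^2b\,\xi+\lambda y,\qquad g=w^{-1}(v_\pm+\lambda\eta+\lambda^2\gamma\,\nu_\pm), \]
where $y$ and $\eta$ are orthogonal to $e$ and $\xi$. Suppose $w|p|=o(\lambda)$ and $w\ip{p}{\nu_\pm}=O(\lambda^2)$. Taylor expansion shows that the \emph{intrusion} $w\lambda^{-2}(\ip{u}{g-p}-c|g-p|)$ equals
\[ \pm\sigma b+\ip y\eta-\tfrac c2|\eta|^2+\sigma\gamma-\sigma w\lambda^{-2}\ip{p}{\nu_\pm}-\tfrac c2|y|^2+o(1). \]
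This holds uniformly on bounded sets, together with the first derivatives in $(b,y)$. The cone contains $g$ iff the intrusion is positive.

Choose a unit $\rho$ with $\lambda|p|/\rho\to0$, and put $s_\pm=\ip{p}{\nu_\pm}/\rho$. After rescaling $b$ and $y$ by constants, one guard realizes any limit intrusion
\begin{equation}\label{e:guard}
\pm b+\ell(y)-\mu s_\pm-\tfrac12|y|^2,\qquad\ell\text{ affine},\ \mu\ge0.
\end{equation}
For $\mu>0$ we need $s_\pm$ bounded and take $w=\mu\lambda^2/(\sigma\rho)$. For $\mu=0$ we place the guard so far away that $p$ has no effect in the limit.

Write $y=(y',z,y'')\in\R^{d-2}$ with $z\in\R^{m-2}$, where $m\ge2$ and $y''$ has at most one coordinate. Let $F_1,\dots,F_m$ be maxima of $O(n)$ affine functions of $y'$ and of a scaled apex coordinate. Let $z^*$ be a target value for $z$, and put $\zeta=z-z^*$ and $\zeta_0=\zeta_{m-1}=0$. A gadget has $m$ \emph{groups} of guards, with one guard for each affine piece in
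\begin{align*}
b+(m-1)F_i+M(\zeta_i-\zeta_{i-1})-\tfrac12|y|^2&\qquad(1\le i<m),\\
-b+F_m+M|y''|-\tfrac12|y|^2&\qquad(i=m).
\end{align*}
We check below that the apex coordinate enters as in~(\ref{e:guard}).

The \emph{ball} of the gadget consists of the axes within a prescribed multiple of $\lambda$ from $e$. Empty cones in the ball have bounded $b$, since there are guards near both $v_+$ and $v_-$. We add $2(d-2)$ far guards with intrusions $-b-C+M'(\pm y_i-1)-\frac12|y|^2$. For large $C$ they play no role when $\|y\|_\infty\le1$. For large $M'$ they force $\|y\|_\infty\le2$ for all empty cones in the ball. Define
\[ \Phi=F_1+\dots+F_m-|y'|^2-|z^*|^2. \]

\begin{lemma}\label{l:gadget}
Let first $M$ be large and then $\lambda$ small. With respect to the guards of the gadget:
\begin{enumerate}
\item An empty cone with axis in the ball has $\Phi\le o(1)$, $z=z^*+o(1)$ and $y''=o(1)$.
\item If $\Phi$ is below a fixed negative number at some $y'$ with $\|(y',z^*)\|_\infty<1$, then some closed cone with this $y'$ misses all guards.
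\item If an empty cone with $\|y\|_\infty<1$ touches no guard of some group, a small change of its axis yields a closed cone that misses all guards.
\end{enumerate}
\end{lemma}
\begin{proof}
The average of the first $m-1$ expressions plus the last one is $\sum F_i+M|y''|-|y|^2$. If all expressions are at most $o(1)$, then $|y''|$ and all differences $\zeta_i-\zeta_{i-1}$ are at most $O(1/M)$. The differences sum to zero, so $\zeta=O(1/M)$. This gives the first claim.

By varying $b$, and varying $z$ by $O(1/M)$, we can change the terms in $b$ and $\zeta$ by any bounded amounts that preserve this weighted sum. The quadratic term changes only by $O(1/M)$. For the second claim, set $y''=0$ and make all expressions negative. For the third, decrease all groups at unit rate except an untouched one.\qed
\end{proof}

At a boundary point, an empty cone as in claim~3 must therefore touch every group. A touched guard belongs to an affine piece of $F_i$ that is maximal up to $o(1)$.

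\subsection{Second step: To build the ridges and the strips.}

Let $Q_i=\{0,n^{-i},\dots,(n-1)n^{-i}\}$. Let $\varphi_i$ be the convex piecewise linear function that interpolates $x^2$ at $Q_i\cup\{\pm3d\}$. For $a\in(-3d,3d)^j$ put
\[ \gap(a)=\sum_{i=1}^j\bigl(\varphi_i(a_i)-a_i^2\bigr),\qquad A(a)=\sum_{i=1}^ja_i. \]
Then $\gap\ge0$, with equality exactly at the $n^j$ \emph{lattice points} of $Q_1\times\dots\times Q_j$. They have distinct sums $A\in[0,1)$. Near a lattice point, a nearly maximal piece of $\varphi_i$ determines the $i$-th coordinate up to two choices. Let $\eta_0>0$ be small.

\paragraph{The ridge gadget.}
Let $j=\lceil d/2\rceil$ if $d\ge4$ and $j=1$ if $d=3$. Let $m=\max\{j,3\}$ and $y'\in\R^{j-1}$. Then $(y',z)$ has $d-2$ or $d-3$ coordinates. In the window we will have $s_\pm=\mp ct+o(1)$ for an apex coordinate $t\in[0,1]$. Any coefficients of $t$ can be realized: replacing $b$ by $b+Kt$ with large $K$ gives them the signs required in~(\ref{e:guard}).

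Identify $(y',t)$ with $a\in\R^j$ by a linear isometry such that $t=A(a)/\sqrt j$. Put $z^*=(t,0,\dots,0)$. Let $F_i=\varphi_i(a_i)$ for $i\le j$ and $F_i=0$ otherwise, and subtract $\eta_0$ from $F_m$. Then
\[ \Phi=\gap(a)-\eta_0. \]
For a lattice point $a^\circ$ consider the interval
\[ A(a^\circ)\le t\sqrt j\le A(a^\circ)+\tfrac12n^{-j}. \]
At its left end $\Phi$ takes the value $-\eta_0$. At its right end $\Phi$ is positive for all $\|y'\|_\infty\le2$. In between, $\Phi\le o(1)$ forces $a$ to be close to $a^\circ$. So we have $n^j$ intervals, each with a guard-free closed cone at one end and no empty cone in the ball at the other. At a boundary point, the guards touched by an empty cone in the ball determine the interval up to $O(1)$ choices.

\paragraph{The strip gadget.}
Let $m=\lceil d/2\rceil$, $y'=a\in\R^{m-1}$, $z^*=0$ and $s=s_+$. Let $\chi$ be convex and piecewise linear with $O(n)$ pieces, with $\chi(0)=0$ and slopes in $[-2,-1]$, such that $n$ of its pieces have their values in $(-\eta_0,0)$. For a large $\Lambda$ put $F_1=\chi(s-\Lambda A(a))$ and $F_{i+1}=\varphi_i(a_i)$. Only the first group depends on $s$, and it does so with the sign required in~(\ref{e:guard}). We get
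\[ \Phi=\gap(a)+\chi(s-\Lambda A(a)). \]

We add $n$ \emph{sweepers}, which push the axis back and forth. Let $f$ be the unit vector in $y$-space along which $A$ grows fastest. Put $v=ce-\sigma f$ and $\nu=\sigma e+cf$, and let $e_0$ be the unit vector along $v_+-\sigma f$. It is orthogonal to $\nu$ and to $\nu_+$, and it is not parallel to $v$. The sweepers are
\[ g_i=v+\lambda^{1/2}\omega\,i\,e_0+\lambda\gamma\,\nu\qquad(1\le i\le n). \]
For an apex $p=\lambda^{1/2}\omega t_0e_0+o(\lambda)$, and with $y$ before rescaling,
\[ \lambda^{-1}\bigl(\ip{u}{g_i-p}-c|g_i-p|\bigr)\to\sigma\gamma-\tfrac c2\bigl(1-\ip{e_0}{v}^2\bigr)\omega^2(t_0-i)^2-\sigma\ip yf, \]
again with first derivatives. Choose $\gamma$ and $\omega$ so that the limit is a positive multiple of $1-4(t_0-i)^2-A(a)$. The sweepers then impose
\[ A(a)\ge S(t_0):=\max_i\bigl(1-4(t_0-i)^2\bigr). \]

Let $H(x)$ be the minimum of $\gap(a)$ subject to $A(a)=x$ and $\|a\|_\infty\le2$. This function is Lipschitz and vanishes only at the sums of lattice points. Choose
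\begin{itemize}
\item a lattice point $a^\circ$,
\item one of the $n$ special pieces of $\chi$, with a value $-h$ taken in its interior, and
\item a sweeper $g_i$.
\end{itemize}
There are $n^{m+1}$ choices. As $\eta_0$ is small, there is an $x<1$ slightly larger than $A(a^\circ)$ with $H(x)=h$. Fix $t_0$ with $|t_0-i|<\frac12$ and $S(t_0)=x$, and put $s^\circ=\Lambda x+\chi^{-1}(-h)$.

The inequality $\Phi\le0$ implies $s\ge\Lambda A+\chi^{-1}(-H(A))$. For large $\Lambda$ the right side increases strictly with $A$. So the system $\Phi\le0$, $A\ge x$ has no solution for $s<s^\circ$. For $s=s^\circ$ its solutions have $A=x$ and $\gap=h$. They lie near $a^\circ$ and use the chosen piece of $\chi$. For $s>s^\circ$ it has a strict solution near $a^\circ$.

Take a short interval of $s$ around $s^\circ$. By Lemma~\ref{l:gadget} there is a guard-free closed cone at one end and no empty cone in the ball at the other. By compactness, every empty cone in between has $a$ near $a^\circ$, uses the chosen piece of $\chi$, and can touch no sweeper but $g_i$.

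At a boundary point such a cone touches every group: in claim~3 of Lemma~\ref{l:gadget}, add a slow motion along $f$, which releases the sweeper. It also touches $g_i$. Otherwise move along $-f$. For large $\Lambda$ this decreases $\Phi$ at a positive rate, and $b$ and $z$ distribute the decrease over all groups. So the touched guards determine our three choices up to $O(1)$ possibilities.

\subsection{Third step: To combine the gadgets and block all other axes.}

Place a strip gadget with scale $\lambda$ and unit $\rho=\lambda^{5/4}$. Extend its vectors $e_0$ and $\nu_+$ by $e_1,\dots,e_{d-2}$ to an orthonormal basis. The window consists of the points
\[ p=\lambda^{1/2}\omega t_0e_0+\lambda^{9/8}\sum_{i=1}^{d-2}t_ie_i+\lambda^{5/4}s\,\nu_+ \]
with bounded coordinates. There $\lambda|p|/\rho\to0$ and $p=\lambda^{1/2}\omega t_0e_0+o(\lambda)$, as required.

The $i$-th ridge gadget has axis $-\cos(i\lambda)\nu_++\sin(i\lambda)e_0$, vector $\xi=e_i$, unit $\lambda^{9/8}$, and its own scale $\lambda'$, which is small compared with $\lambda$. For this gadget $s_\pm=\mp ct_i+O(\lambda^{1/8})$, as required.

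The gadgets do not disturb each other. The axis $e$ of the strip gadget forms the angle $\frac\pi2+\theta>2\theta$ with $-\nu_+$, so its guards lie outside all cones of the ridge gadgets, and conversely. The rays $v_\pm$ of the $i$-th ridge gadget have inner product $c\cos((i-i')\lambda)<c$ with the axis of the $i'$-th, which suffices for small $\lambda'$.

\begin{lemma}\label{l:block}
There are $O(1)$ further guards such that, for every apex in the window, every empty cone has its axis in the ball of a gadget. These guards miss the closed cones of the gadgets with $\|y\|_\infty\le2$ and bounded $b$.
\end{lemma}
\begin{proof}
A distant guard blocks, up to an arbitrarily small error, a fixed open cap of axes of radius $\theta$. The ridge axes lie on a great circle. Take its arc of radius $\theta/2$ around $-\nu_+$, and delete intervals of a small radius $\mu$ around these axes. For each remaining arc and each direction $\pm e_i$, $1\le i\le d-2$, take the cap that cuts exactly this arc out of the circle and whose center is tilted in this direction.

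The tilt is bounded below in terms of $\theta$. If an axis leaves the circle by a small angle $\phi$, its inner product with the best of these centers gains $\Omega(\phi)$ and loses only $O(\phi^2)$. So the caps cover a fixed neighborhood of $-\nu_+$, except for the points within $O(\mu)$ of a ridge axis. As the arcs have length $\Omega(\lambda)$, the caps keep distance $\Omega(\lambda\mu)$ from the ridge axes. We let $\mu$ be a large multiple of $\lambda'/\lambda$, and choose the balls so that their interiors contain the uncovered points. We do the same around $e$, on any great circle. There the arcs have constant length, and $\mu$ is a large multiple of $\lambda$. Each cap stays within $2\theta+o(1)$ of the point it serves, so it avoids the other one.

Finally, the closed caps of radius $\theta$ around $e$ and $-\nu_+$ are disjoint. Hence every other axis lies in an open cap whose closure avoids these two points. By compactness, $O(1)$ such caps cover the rest of the sphere.\qed
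\end{proof}

The parameters are chosen in this order: $\Lambda$, $\eta_0$, the intervals, $M$, the constant $M'$ of the strip gadget, $\lambda$, the constant $M'$ of the ridge gadgets, $\lambda'$, and the distances of the far guards. All estimates survive a sufficiently small perturbation, so we may put the guards in general position.

\begin{theorem}\label{t:lower}
The $\Theta$-region of these $O(n)$ guards has complexity $\Omega(n^{(d-1)\lceil d/2\rceil+1})$ for $d\ge4$, and $\Omega(n^4)$ for $d=3$.
\end{theorem}
\begin{proof}
For each gadget define the continuous function
\[ \psi(p)=\min_{u\text{ in its ball}}\ \max_{g\in G}\ \bigl(\ip{u}{g-p}-c|g-p|\bigr). \]
By Lemma~\ref{l:block}, a point of the window is guarded iff all $d-1$ functions are positive.

Make one of the $n^{\lceil d/2\rceil+1}$ choices for the strip gadget. This fixes $t_0$ and an interval for $s$. For each $i\ge1$ choose one of the $n^j$ intervals for $t_i$. We obtain a $(d-1)$-dimensional box in which each $\psi$ has opposite signs on its own pair of opposite facets. By the Poincar\'e--Miranda theorem, for every small $\alpha>0$ the box has a point where all functions equal $\alpha$. These points are guarded. At a limit point for $\alpha\to0$, every gadget has an empty cone, so this point lies on the boundary.

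Its pattern contains $O(1)$ guards, and by the second step they determine all our choices up to $O(1)$ possibilities. So there are $\Omega(n^{\lceil d/2\rceil+1+(d-2)j})$ patterns.\qed
\end{proof}

Theorems~\ref{t:upper} and~\ref{t:lower} together prove Theorem~\ref{t:main}.

\section{Conclusion}\label{s:conclude}

In the plane, the $\Theta$-region for a fixed angle has the same exponent as the convex hull. We have seen that this fails in every higher dimension and for every angle below $\pi$. The exponent is $d^2/2+O(d)$, and it equals $(d^2+1)/2$ for odd $d\ge5$. Table~\ref{tab:summary} collects the bounds.

\begin{table}[t]
\begin{center}
\begin{tabular}{|@{\quad}c@{\quad}|@{\quad}c@{\quad}|@{\quad}c@{\quad}|@{\quad}c@{\quad}|}
\hline
\rule{0ex}{2.5ex}dimension & convex hull & lower bound & upper bound\\[.5ex]\hline
\rule{0ex}{2.5ex}$d=2$ \cite{mo} & $1$ & $1$ & $1+\varepsilon$\\[.5ex]
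$d=3$ & $1$ & $4$ & $5+\varepsilon$\\[.5ex]
odd $d\ge5$ & $(d-1)/2$ & $(d^2+1)/2$ & $(d^2+1)/2+\varepsilon$\\[.5ex]
even $d\ge4$ & $d/2$ & $d(d-1)/2+1$ & $d(d+1)/2+\varepsilon$\\[.5ex]\hline
\end{tabular}
\end{center}
\caption{Exponents of $n$ in the worst-case complexity of the convex hull and of the $\Theta$-region, for fixed $0<\Theta<\pi$.}
\label{tab:summary}
\end{table}

We have not determined the exponent for $d=3$ or for even $d\ge4$. In three dimensions our ridge gadget has too few coordinates for a second chain, and in even dimensions the gadgets do not make full use of the available coordinates. It also remains open whether the $\varepsilon$ can be removed, and whether the region can be computed in time close to its worst-case size.

\end{document}
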